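\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{rem}[example]{Remark}
\newtheorem{prop}[example]{Proposition}
\newtheorem{cor}[example]{Corollary}
\newtheorem{thm}[example]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\Box$\par\medskip}
\DeclareMathOperator*{\av}{av}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bff}{\mathbb{F}}

\begin{document}
\title{\large\bf On the order of a group generated by weakly commuting subgroups,\\
and its soluble quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group generated by two weakly commuting subgroups of odd order $n$ is
shown to have order at most $n^{O(\log n)}$, in place of Sidki's bound
$ne^{n-1}$. A bound of the same form is proved for all finite groups in
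which the squares generate a subgroup of bounded index. The method is
an estimate for the entropy of a random walk. A problem of Oliveira and
Sidki on nilpotent actions is answered in the negative. Their
nilpotency conjecture is verified for further soluble quotients, but is
not settled.
\end{abstract}

\section*{Introduction}

Weak commutativity was introduced by Sidki in \cite{S}. Two groups
$H,K$ are said to {\em commute weakly} if there is a bijection
$f:H\to K$, with $f(1)=1$, such that each $h$ commutes with $f(h)$. The
configuration had arisen from his conjecture on elementary abelian
2-subgroups of finite groups, later proved by Aschbacher, Guralnick and
Segev \cite{AGS}. The universal example is
$$G(H,K;f)=\langle H,K \mid hf(h)=f(h)h \mbox{ for all } h\in H\rangle .$$
If $H$ and $K$ have order $n$, only $n-1$ of the $(n-1)^2$ commutation
relations of the direct product have been imposed. Nevertheless, by a
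rewriting argument related to Sanov's for groups of exponent 4, Sidki
proved the following.

\medskip
\noindent{\bf Theorem S} {\em If $H$ and $K$ have order $n$, then
$G(H,K;f)$ is finite, of order at most $ne^{n-1}$.}
\medskip

When $f$ is an isomorphism the group is written $\chi(H)$, and much more
is known. If $H$ is elementary abelian of order $n=2^k$, then $\chi(H)$
has order $2^{n-1}n$, so that exponential growth does occur. If $H$ has
order $p^k$, with $p$ an odd prime, then Rocco \cite{R} showed that the
order of $\chi(H)$ divides $p^{k(k+3)/2}$. The commutator calculations
behind these results use the fact that $f$ preserves products.

Arbitrary bijections were taken up by Oliveira and Sidki \cite{OS}.
They conjectured that $G(H,K;f)$ is nilpotent whenever $H$ and $K$ are.
They also computed the groups for every $f$ when $H\cong K$ is
elementary abelian of order 8, 16 or 27, and none was larger than
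$\chi(H)$. As they point out, a general bijection need not respect
subgroups or quotients, so that induction is hard to use. To our
knowledge, Theorem S has remained the best bound valid for all $f$.

Our main aim is to show that the contrast between odd and even order
found for $\chi(H)$ persists for every bijection.

\medskip
\noindent{\bf Theorem \ref{odd} (in part)} {\em Let $H,K$ have odd order
$n>1$, and let $p$ be the least prime dividing $n$. Then, for every $f$,
$$|G(H,K;f)|<11\,n^{\,2+\frac12\log_{p-1}n}.$$}

\noindent For comparison, the group $\chi(C_p^{\,k})$ has order
$n^{\frac32+\frac12\log_pn}$. Theorem \ref{general} deals with all
finite groups, and shows that elementary abelian 2-quotients are the
only possible source of faster growth. In particular, the largest value
of $\log|G(H,H;f)|$ is bounded above and below by polynomials in
$[H:H^2]+\log|H|$, where $H^2$ is the subgroup generated by the squares
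(Corollary \ref{twosided}).

The proofs average a probability measure alternately over $H$ and $K$.
A short inequality, Proposition \ref{transport}, uses the commuting
pairs to compare each averaging with the one before, and shows that the
process soon has little left to do. The use of entropy increments is
familiar from random walks on groups \cite{KV}, and it has been combined
with local curvature conditions on graphs by Salez \cite{Sa}.

The last two sections concern nilpotency. Oliveira and Sidki proved that
the metabelian quotients of $G(H,K;f)$ are nilpotent when $H,K$ are
abelian, and asked about soluble quotients in general. Theorem
\ref{soluble} extends their result to every quotient in which the third
term of the lower central series is nilpotent, and to arbitrary
$p$-groups $H,K$. This falls short of an answer to their question, and
of a proof of their conjecture. We do settle their Problem 1, which asks
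for a proof that certain actions of free abelian groups are nilpotent.
By Theorem \ref{ring}, this is so when the parameter in the problem is
even, and fails when it is odd.

\section{Weakly commuting groups}

In this section we fix notation, describe the two basic examples, and
find the best bound of the kind given in Theorem S.

Until section \ref{rings}, $H$ and $K$ are groups of finite order $n>1$,
the map $f:H\to K$ is a bijection with $f(1)=1$, and $G=G(H,K;f)$. There
is an epimorphism $G\to H\times K$, so we may regard $H$ and $K$ as
subgroups of $G$, with $H\cap K=1$. The roles of $H$ and $K$ may be
interchanged, on replacing $f$ by $f^{-1}$. We write $\av$ for the
average over a finite set. Logarithms are natural unless a base is
shown.

The following examples are known from the study of $\chi(H)$ in
\cite{S,R}.

\begin{example}\label{cube}
The cube. {\em Let $H$ be elementary abelian of order $n=2^k$. Form the
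semidirect product $\bff_2H\rtimes H$, and let $K$ be the conjugate of
$H$ by the basis vector $1\in\bff_2H$. The conjugate of $(0,h)$ is
$(1+h,h)$, and these two elements commute, since $h$ fixes $1+h$. The
vectors $1+h$ span the augmentation ideal. So $H$ and $K$ commute weakly
and generate a group of order $2^{n-1}n$.}
\end{example}

\begin{example}\label{heis}
A group of class two. {\em Let $p$ be odd and let $E=\bff_p^{\,k}$. Give
$E\times E\times\Lambda^2E$ the product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a\wedge b').$$
The first two factors are subgroups of order $n=p^k$. The commutator of
$(a,0,0)$ and $(0,b,0)$ is $(0,0,a\wedge b)$. Hence these subgroups
commute weakly and generate the whole group, whose order is
$p^{k(k+3)/2}=n^{\frac32+\frac12\log_pn}$.}
\end{example}

The next result shows that Example \ref{cube} is extremal. The proof
applies to the coset graph the counting argument used by Mulder \cite{M}
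for $(0,2)$-graphs.

\begin{prop}\label{exp}
The group $G$ is finite, of order at most $2^{n-1}n$.
\end{prop}

\begin{proof}
Take the cosets $gH$ and $gK$ as vertices, and for each $g\in G$ join
$gH$ to $gK$. This gives a connected bipartite graph of valency $n$,
without multiple edges. Fix a base vertex. We claim that a vertex at
distance $i$ from it has at least $i$ neighbours at distance $i-1$.

Suppose this is true for $i$. By symmetry we need only consider a vertex
$gH$ at distance $i+1$, and we may choose $g$ so that $gK$ is at
distance $i$. Let $gkH$, where $k\in K$, be a neighbour of $gK$ at
distance $i-1$. Then $k=f(h)$ for some $h\neq1$. Since $ghk=gkh$, the
vertex $ghK$ is adjacent to both $gH$ and $gkH$, and so is at distance
$i$. The vertices so obtained are distinct from one another and from
$gK$. This proves the claim.

If $N_i$ is the number of vertices at distance $i$, it follows that
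$(i+1)N_{i+1}\le(n-i)N_i$. So $N_i\le\binom ni$, and the number $2|G|/n$
of vertices is at most $2^n$.
\end{proof}

\section{Averaging over two subgroups}\label{averaging}

We now reduce the estimation of $|G|$ to that of a sequence of real
numbers, and prove the inequality which relates consecutive terms of the
sequence.

The group ring $\br G$ acts on the real functions on $G$ by
$(g\phi)(y)=\phi(g^{-1}y)$. For a subgroup $L$ let
$e_L=\av_{g\in L}g\in\br G$. Let $\mu_0$ be the uniform probability
measure on $H$, regarded as a function on $G$. For $j\ge1$ put
$$\mu_j=e_{L_j}\mu_{j-1},\qquad
a_j=\sum_y\frac{\mu_{j-1}(y)^2}{\mu_j(y)}-1,$$
where $L_j=K$ for $j$ odd and $L_j=H$ for $j$ even. In sums of this kind
we omit the points at which the denominator vanishes; the numerator will
always vanish there too. Since $\mu_{j-1}\le n\mu_j$, we have
$a_j\le n-1$.

\begin{prop}\label{entropy}
$\displaystyle |G|\le n\prod_{j\ge1}(1+a_j).$
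\end{prop}

\begin{proof}
Let $S(\mu)=-\sum_y\mu(y)\log\mu(y)$ be the entropy of $\mu$. The
function $\mu_j$ is constant on each coset $L_jy$, and $\mu_{j-1}$ and
$\mu_j$ give this coset the same mass. Hence, by concavity of the
logarithm,
$$S(\mu_j)-S(\mu_{j-1})=\sum_y\mu_{j-1}(y)\log\frac{\mu_{j-1}(y)}{\mu_j(y)}
\le\log(1+a_j).$$
Now $e_H$ and $e_K$ are orthogonal projections on the finite dimensional
space $\ell^2(G)$. Their alternating products therefore converge to the
projection on the intersection of their images. Since $H$ and $K$
generate $G$, this intersection consists of the constant functions. So
$S(\mu_j)\to\log|G|$, while $S(\mu_0)=\log n$.
\end{proof}

Fix $j\ge1$. We describe the case $L_j=K$, the other being symmetric.
Write
$$\mu=\mu_{j-1},\qquad \nu=\mu_j=e_K\mu,\qquad \lambda=\mu_{j+1}=e_H\nu,
\qquad w=\mu-\nu .$$
Note that $\mu$ is $H$-invariant and that $e_Kw=0$. Give the functions
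which vanish off the support of $\nu$ the inner product
$$\langle\phi,\psi\rangle=\sum_y\frac{\phi(y)\psi(y)}{\nu(y)}.$$
Since $\nu$ is $K$-invariant, $K$ acts orthogonally on this space. The
vector $\nu$ has norm 1 and is orthogonal to all the $K$-translates of
$w$. So if $\alpha\in\br K$ has coefficient sum 1, then
\begin{equation}\label{pyth}
\|\alpha\mu\|^2=\|\nu+\alpha w\|^2=1+\|\alpha w\|^2 .
\end{equation}
In particular, $a_j=\|w\|^2$.

Let $N$ be a normal subgroup of $H$. We call a family
$\alpha_c\in\br K$, indexed by the cosets $c\in H/N$, {\em admissible}
if
\begin{itemize}
\item A1) each $\alpha_c$ has coefficient sum 1, and $\av_c\alpha_c=e_K$;
\item A2) each element of $K$ occurring in $\alpha_c$ commutes in $G$
with at least one element of $c$.
\end{itemize}
The coefficients are allowed to be negative. Condition A2) places no
restriction on the term $\alpha_1$ belonging to the identity coset.

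\begin{prop}\label{transport}
For any admissible family,
$$\sum_y\frac{(e_N\nu)(y)^2}{\lambda(y)}-1\;\le\;\av_{c\in H/N}\|\alpha_cw\|^2 .$$
In particular, if $N=1$, the right hand side is an upper bound for
$a_{j+1}$.
\end{prop}

\begin{proof}
Let $\sigma_c=\alpha_c\mu$. If $k\in K$ commutes with $h\in c$, then
$hk\mu=kh\mu=k\mu$. Since $N$ is normal in $H$, the function $e_Nk\mu$
is then fixed by $h$ and by $N$, and so by every element of $c$. By A2),
the same is true of $e_N\sigma_c$. This gives
$\av_{h\in c}\sigma_c(hy)=(e_N\sigma_c)(y)$ for all $y$. On averaging
over $c$ and using A1), we obtain
$$(e_N\nu)(y)=\av_{h\in H}\sigma_{hN}(hy).$$
Also $\lambda(y)=\av_{h\in H}\nu(hy)$. The Cauchy--Schwarz inequality
now yields
$$\frac{(e_N\nu)(y)^2}{\lambda(y)}\le
\av_{h\in H}\frac{\sigma_{hN}(hy)^2}{\nu(hy)} .$$
Sum over $y$. For each $h$ the element $hy$ runs through $G$, so the
right hand side becomes $\av_c\|\sigma_c\|^2$. The result follows from
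(\ref{pyth}).
\end{proof}

\section{Groups of odd order}

The admissible family $\alpha_h=f(h)$ shows only that $a_{j+1}\le a_j$.
However, $h$ commutes with every power of $f(h)$, and in a group of odd
order suitable powers of a random element give uncorrelated translates
of $w$.

\begin{thm}\label{odd}
Let $n$ be odd, and let $p$ be the least prime dividing $n$. Then
$$|G|\;\le\; n\prod_{j\ge0}\left(1+\frac{n-1}{(p-1)^j}\right)
\;<\;11\,n^{\,2+\frac12\log_{p-1}n}.$$
\end{thm}

\begin{proof}
Take $N=1$ and
$$\alpha_h=\frac1{p-1}\sum_{t=1}^{p-1}f(h)^t .$$
If $0<|t|<p$, then $t$ is prime to $n$, so $k\mapsto k^t$ permutes $K$
and $\av_k k^t=e_K$. Hence the family is admissible, and in the
expansion
$$\av_{h\in H}\|\alpha_hw\|^2=\frac1{(p-1)^2}\sum_{s,t=1}^{p-1}
\av_{k\in K}\langle k^{s-t}w,w\rangle$$
the terms with $s\ne t$ vanish. Proposition \ref{transport} gives
$a_{j+1}\le a_j/(p-1)$. By symmetry this holds for all $j$, and the first
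inequality follows from Proposition \ref{entropy}.

For the second we use the following estimate, valid for $0<\theta<1$:
\begin{equation}\label{sum}
\sum_{j\ge0}\log\left(1+(n-1)\theta^j\right)\le
\log n+\frac{\frac12(\log n)^2+\frac{\pi^2}6}{\log(1/\theta)} .
\end{equation}
To see this, bound the terms with $j\ge1$ by the integral of
$s=\log(1+(n-1)\theta^t)$ over $t\ge0$. On taking $s$ as the variable,
this integral becomes
$$\frac1{\log(1/\theta)}\int_0^{\log n}\left(s+\frac s{e^s-1}\right)ds ,$$
and the integral of $s/(e^s-1)$ over $s\ge0$ is $\pi^2/6$. It remains to
put $\theta=1/(p-1)$ and to note that $\exp(\pi^2/(6\log2))<11$.
\end{proof}

\begin{rem}{\em
By Example \ref{heis}, a bound of the form $n^{O(\log n)}$ is the best
possible for each odd $p$. Further, if $n=p^k$ with $k$ fixed and
$p\to\infty$, then the first bound in the theorem is
$(2+o(1))p^{k(k+3)/2}$, which is asymptotically twice the order of that
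example.}
\end{rem}

\section{Groups of arbitrary order}

The subgroup $L^2$ generated by the squares in a finite group $L$ is the
intersection of the subgroups of index at most 2. Put
$$M=\max\left([H:H^2],\,[K:K^2]\right).$$
Both indices are powers of 2, and so both divide $M$.

\begin{thm}\label{general}
For all $H$, $K$ and $f$,
$$\log|G|\le32M^2(2+\log n)^2 .$$
\end{thm}

The method is to split $w$ into the part fixed by $K^2$ and the
remainder. One admissible family reduces the remainder by a fixed
factor. A second reduces the fixed part by a factor depending only on
$M$, and it is here that the condition $f(1)=1$ is used.

In the notation of section \ref{averaging}, write $w=w'+w''$, where
$w'=e_{K^2}w$. The $K$-modules generated by $w'$ and $w''$ are
orthogonal, since $K^2$ is normal in $K$. Define
$$b_j=\sum_y\frac{(e_{L_j^2}\,\mu_{j-1})(y)^2}{\mu_j(y)}-1 .$$
By (\ref{pyth}), $\|w'\|^2=b_j$ and $\|w''\|^2=a_j-b_j$. In particular,
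$0\le b_j\le a_j$.

\begin{prop}\label{first}
For all $j\ge1$, $\;a_{j+1}\le b_j+\frac34(a_j-b_j)$.
\end{prop}

\begin{proof}
Take $N=1$ and $\alpha_h=\frac12\left(f(h)+f(h)^{-1}\right)$. This family
is admissible, and
$$\av_{h\in H}\|\alpha_hw\|^2=\tfrac12\|w\|^2+\tfrac12\langle zw,w\rangle,
\qquad\mbox{where } z=\av_{k\in K}k^2 .$$
The element $z$ is central in $\br K$. By the Frobenius--Schur theorem
\cite[Chapter 4]{I}, it acts on an irreducible complex representation of
degree $d$ as one of the scalars $0,\pm1/d$. The value 1 occurs only for
the representations which are trivial on $K^2$. Hence
$\langle zw,w\rangle\le\|w'\|^2+\frac12\|w''\|^2$, and we may apply
Proposition \ref{transport}.
\end{proof}

\begin{prop}\label{second}
For all $j\ge1$, $\;b_{j+1}\le\left(1-\dfrac1{8M^2}\right)a_j$.
\end{prop}

\begin{proof}
Again assume $L_j=K$, and let $m=[H:H^2]$. If $m=1$ then $b_{j+1}=0$, so
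we may suppose that $M\ge m\ge2$.

\smallskip
\noindent{\bf Claim:} {\em There are commuting pairs
$(h_i,k_i)\in H\times K$, for $i=1,\ldots,M$, such that $h_1=k_1=1$, the
$h_i$ are equally distributed among the cosets of $H^2$, and the $k_i$
are equally distributed among the cosets of $K^2$.}
\smallskip

For $c\in H/H^2$ and $d\in K/K^2$, let $X_{cd}$ be $M/n$ times the number
of $h\in c$ with $f(h)\in d$. The row sums of the matrix $X$ are $M/m$,
and its column sums are $M/[K:K^2]$. The non-negative matrices with
prescribed integral row and column sums form a polytope with integral
vertices \cite[Chapter 19]{Sc}. So $X$ is a convex combination, with
positive coefficients, of integral matrices of this kind. Since
$f(1)=1$, we have $X_{11}>0$, and one of these matrices, say $Y$, has
$Y_{11}\ge1$. Whenever $Y_{cd}>0$ we have $X_{cd}>0$, so we may choose a
pair $(h,f(h))\in c\times d$ and repeat it $Y_{cd}$ times. For the
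identity cosets we choose $(1,1)$. This proves the Claim.

Let $\beta_c$ be the average of the $k_i$ over the $M/m$ indices $i$ with
$h_i\in c$. Put $s=1/M$, and define
$$\alpha_c=(1-s)\beta_c+s\quad(c\ne1),\qquad
\alpha_1=me_K-\sum_{c\ne1}\alpha_c .$$
This family is admissible for $N=H^2$.

The vector $w'$ is an orthogonal sum of eigenvectors belonging to
non-trivial characters $\psi:K\to\{\pm1\}$. For such a character let
$x_c=\psi(\beta_c)$. By the Claim,
$$|x_c|\le1,\qquad \sum_cx_c=0,\qquad x_1\ge-1+\frac{2m}M .$$
We have $\psi(\alpha_c)=(1-s)x_c+s$ for $c\neq1$, and
$\psi(\alpha_1)=(1-s)x_1-s(m-1)$. It follows that
\begin{align*}
\av_c\psi(\alpha_c)^2
&=(1-s)^2\av_cx_c^2-2s(1-s)x_1+s^2(m-1)\\
&\le1+s^2(m-2)-4s(1-s)\frac mM\;\le\;1-\frac m{M^2},
\end{align*}
where the last step uses $1-s\ge\frac12$.

For $c\ne1$ the element $\alpha_c$ is a convex combination of elements
of $K$, so $\|\alpha_cw''\|\le\|w''\|$. Since $e_Kw''=0$, we also have
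$\|\alpha_1w''\|\le(m-1)\|w''\|$. Thus
$\av_c\|\alpha_cw''\|^2\le(m-1)\|w''\|^2$, and Proposition
\ref{transport} gives
\begin{equation}\label{b1}
b_{j+1}\le\left(1-\frac m{M^2}\right)b_j+(m-1)(a_j-b_j).
\end{equation}
On the other hand, since $b_{j+1}\le a_{j+1}$, Proposition \ref{first}
gives
\begin{equation}\label{b2}
b_{j+1}\le b_j+\tfrac34(a_j-b_j).
\end{equation}
Add $1/(8m)$ times (\ref{b1}) to $1-1/(8m)$ times (\ref{b2}). We obtain
$$b_{j+1}\le\left(1-\frac1{8M^2}\right)b_j+\frac78(a_j-b_j),$$
and the result follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general}} Let $\theta=1-1/(32M^2)$.
By Propositions \ref{first} and \ref{second}, the sequence $a_j$ is
non-increasing, and
$$a_{j+2}\le\tfrac34a_{j+1}+\tfrac14b_{j+1}\le\theta a_j .$$
So $a_{2i+1}$ and $a_{2i+2}$ are at most $(n-1)\theta^i$. Now use
Proposition \ref{entropy}, the estimate (\ref{sum}), and the inequality
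$\log(1/\theta)\ge1/(32M^2)$. These give
$$\log|G|\le3\log n+32M^2\left((\log n)^2+\frac{\pi^2}3\right)
\le32M^2(2+\log n)^2 .\eqno\Box$$

\begin{cor}
If neither $H$ nor $K$ has a subgroup of index $2$, for example if both
are perfect, then $\log|G|\le32(2+\log n)^2$.
\end{cor}

\begin{cor}\label{twosided}
Let $H$ have order $n$, and let $M=[H:H^2]$. Then
$$\max\left\{2\log n,\;(M-1)\log2\right\}\;\le\;\max_f\,\log|G(H,H;f)|\;\le\;
32M^2(2+\log n)^2 .$$
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{general}. For the lower bound, note that
$\chi(H)$ maps onto both $H\times H$ and $\chi(H/H^2)$, and apply Example
\ref{cube} to the latter.
\end{proof}

\section{Soluble quotients}

We turn to the question in \cite{OS} of whether the soluble quotients of
$G$ are nilpotent when $H$ and $K$ are. This leads to a question on
affine actions, which we can answer in two cases.

If $V$ is a $G$-module, we write $V^H,V^K$ for the subspaces fixed by
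$H,K$, and consider the equations
\begin{equation}\label{lin}
(h-1)(f(h)-1)v=0\qquad\mbox{for all }h\in H .
\end{equation}
The two factors commute, so these equations hold for all $v\in V^H+V^K$.

\begin{prop}\label{affine}
Let $P$ be a quotient of $G$, and let $V$ be a faithful irreducible
$\bff_qP$-module, where $q$ is a prime not dividing $|P|$. Suppose that
the images of $H$ and $K$ in $P$ satisfy one of the following
conditions:

\noindent{\em (i)} each contains a non-trivial central element of $P$;

\noindent{\em (ii)} one of them lies in an abelian normal subgroup of $P$.

\noindent Then every solution of {\em (\ref{lin})} lies in $V^H+V^K$.
\end{prop}

\begin{proof}
Assume (i), and suppose that $v\ne0$ is a solution. Let $H_v,K_v$ be the
stabilisers of $v$, and let $z\in H$ have non-trivial central image in
$P$. By Schur's lemma, $z-1$ is invertible on $V$. If $h\in zH_v$, then
$h\ne1$, and
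$$0=(f(h)-1)(h-1)v=(z-1)(f(h)-1)v .$$
So $f$ maps $zH_v$ into $K_v\setminus\{1\}$, and $|H_v|<|K_v|$. By
symmetry $|K_v|<|H_v|$, a contradiction. Thus the only solution is 0.

Now assume (ii), say with the image of $K$ in the abelian normal subgroup
$A$. The conclusion is unaffected by extending scalars to the algebraic
closure. We do so, and write $V=\bigoplus_\psi V_\psi$, where $\psi$ runs
through the linear characters of $A$. The group $H$ permutes these
summands. Write $u_\psi$ for the component of a vector $u$ in $V_\psi$.

Given a solution $v$, define $u\in V$ as follows. If the function
$h\mapsto(hv)_\psi$ takes one value on more than half of $H$, let
$u_\psi$ be this value; otherwise let $u_\psi=0$. An element of $H$
permutes both the summands and the family of vectors $hv$, and so
$u\in V^H$.

Suppose that $\psi$ is non-trivial on $K$. The $\psi$-component of
$(f(h)-1)(h-1)v=0$ is
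$$\left(\psi(f(h))-1\right)\left((hv)_\psi-v_\psi\right)=0 .$$
So $(hv)_\psi=v_\psi$ for the elements $h$ with $\psi(f(h))\ne1$. There
are at least $n/2$ of these, and the equality also holds for $h=1$.
Hence $u_\psi=v_\psi$. It follows that $v-u\in V^K$.
\end{proof}

We write $\gamma_3Q=[[Q,Q],Q]$.

\begin{thm}\label{soluble}
Suppose that $H$ and $K$ are both $p$-groups, or are both abelian. Let
$Q$ be a quotient of $G$ in which either $\gamma_3Q$ or the image of
$[H,K]$ is nilpotent. Then $Q$ is nilpotent.
\end{thm}

\begin{proof}
The group $Q$ is soluble, and the hypotheses pass to its quotients. Let
$Q$ be a counterexample of least order. Then $Q$ has trivial Frattini
subgroup and a unique minimal normal subgroup $V$. By the structure of
primitive soluble groups \cite[Chapter A, \S15]{DH}, $V$ is the Fitting
subgroup of $Q$ and is an elementary abelian $q$-group, and
$Q=V\rtimes P$, where $P$ acts faithfully and irreducibly on $V$. Here
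$P$ is non-trivial and nilpotent, and so has order prime to $q$.

By hypothesis, either $P$ has class at most 2, or the images
$\bar H,\bar K$ of $H,K$ in $P$ commute. In the first case, condition (i)
of Proposition \ref{affine} holds if both images are non-abelian. If one
of them, say $\bar K$, is abelian, then so is the normal subgroup
$\bar K[P,P]$, and (ii) holds. In the second case the centres of $\bar H$
and $\bar K$ are central in $P$. So (i) holds unless one of the images is
trivial, and then (ii) holds.

We next show that the images of $H$ and $K$ in $Q$ have order prime to
$q$. This is clear for $p$-groups, since $P\ne1$ forces $p\ne q$. Let
$H,K$ be abelian, and let $\tau(h)$ be the $q$-part of the image of $h$.
Then $\tau:H\to V^H$ is a homomorphism, and $f(h)$ fixes $\tau(h)$.
Decompose $V$ into irreducible $\bar K$-modules, and let $\pi$ be the
projection on a non-trivial summand $W$. Since $K$ is abelian, an element
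of $K$ which fixes a non-zero vector of $W$ acts trivially on $W$. So $f$
maps the complement of the kernel of $\pi\tau$ into the set of
non-identity elements of a proper subgroup of $K$. This set has fewer
than $n/2$ elements, and therefore $\pi\tau=0$. Hence
$\tau(H)\subseteq V^H\cap V^K=0$. The argument for $K$ is the same.

Now $Q$ acts transitively on $V$ by affine maps. By the last paragraph,
each of $H,K$ fixes a point, namely the barycentre of an orbit. Choose
the origin to be fixed by $H$, and let $v$ be fixed by $K$. In terms of
the linear action of $P$, the element $h\in H$ then acts by
$x\mapsto hx$, and $k\in K$ acts by $x\mapsto v+k(x-v)$. On applying the
commuting elements $h$ and $f(h)$ to 0 in both orders, we find that $v$
satisfies (\ref{lin}). By Proposition \ref{affine}, there is $u\in V^H$
with $v-u\in V^K$. The point $u$ is fixed by both $H$ and $K$ in the
affine action, which contradicts transitivity.
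\end{proof}

\begin{cor}
If $H$ and $K$ are $p$-groups, then $G/[\gamma_3G,\gamma_3G]$ is a
$p$-group.
\end{cor}

The same proof shows that all soluble quotients would be nilpotent, for
these $H$ and $K$, if Proposition \ref{affine} held for every nilpotent
$P$ without conditions (i) and (ii). We do not know whether it does.

\section{A problem on nilpotent actions}\label{rings}

In seeking a good bound for the class of the metabelian quotients,
Oliveira and Sidki were led to Problem 1 of \cite{OS}, which we now
answer. In this section $m,n\ge2$ are arbitrary integers.

Let $A$ be free abelian on $a_1,\ldots,a_m$. Let $S(m,n)$ be the set of
elements $x=a_1^{x_1}\cdots a_m^{x_m}\ne1$, with $0\le x_i\le n-1$, whose
last non-zero exponent is 1. For example,
$S(2,3)=\{a_1,a_2,a_1a_2,a_1^2a_2\}$. Let $f$ be a permutation of
$S(m,n)$, and let $V$ be a torsion-free abelian group on which $A$ acts
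so that
\begin{equation}\label{prob}
(1-x)(1-f(x))V=0\qquad\mbox{for all }x\in S(m,n).
\end{equation}
The action is {\em nilpotent} if $I^dV=0$ for some $d$, where $I$ is the
augmentation ideal of $\bz A$. The problem asks for a proof that the
action is always nilpotent, and further that its degree is at most 3 for
$n=2$ and at most 2 for $n\ge3$.

\begin{thm}\label{ring}
If $n$ is even, then every action satisfying {\em (\ref{prob})} is
nilpotent. If $n$ is odd, then there are a permutation $f$ and a
non-nilpotent action on $\bz$ satisfying {\em (\ref{prob})}.
\end{thm}

\begin{proof}
Let $S_j$ consist of the $n^{j-1}$ elements of $S(m,n)$ whose last
non-zero exponent is $x_j$.

Let $n$ be even, and let $\psi$ be a non-trivial homomorphism from $A$ to
the multiplicative group of complex numbers. Take the least $i$ with
$\psi(a_i)\ne1$. Then $\psi$ nowhere takes the value 1 on $S_i$, and
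$S_i$ is larger than $S_1\cup\cdots\cup S_{i-1}$. For $j>i$, the set
$S_j$ can be divided into pairs $\{x,xa_i\}$, so $\psi$ takes the value 1
on at most half of $S_j$. Thus $\psi(x)\ne1$ for more than half of the
$x\in S(m,n)$, and for some $x$ we have
$(1-\psi(x))(1-\psi(f(x)))\ne0$. By the Nullstellensatz, the ideal of
$\bq A$ generated by the elements $(1-x)(1-f(x))$ contains a power of
$I$. Since $V$ embeds in $V\otimes\bq$, the action is nilpotent.

Let $n$ be odd. Let $a_1$ act on $\bz$ as $-1$, and the other generators
as 1. This action is not nilpotent. The single element of $S_1$ acts as
$-1$. In $S_j$, for $j\ge2$, the elements acting as 1 outnumber those
acting as $-1$ by $n^{j-2}$. Since $m\ge2$, there is therefore a
permutation $f$ which takes each element acting as $-1$ to an element
acting as 1. For this $f$, equation (\ref{prob}) holds.
\end{proof}

For $m=2$ and $n=3$, the permutation may be taken to interchange $a_1$
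with $a_2$, and $a_1a_2$ with $a_1^2a_2$.

We take the degree of a nilpotent action to be the least $d$ with
$I^dV=0$. With this convention, the proposed bounds fail for even $n$ as
well.

\begin{example}{\em
Let $m=3$, and let $a_i$ act on $\bz[t_1,t_2,t_3]$ by the translation
$t_i\mapsto t_i+1$. If $V$ is the submodule generated by a polynomial $F$
of degree $d$, then $I^dV\ne0$. We identify elements of $A$ with their
exponent vectors.

For any $n$, take $F=(t_1-t_2)t_3$. Let $f$ interchange $x_1$ and $x_2$
if $x_3=1$, and fix $x$ if $x_3=0$. Then for $y=f(x)$ we have
$$(1-x)(1-y)F=(x_1-x_2)y_3+(y_1-y_2)x_3=0 .$$
So (\ref{prob}) holds and $I^2V\ne0$.

For $n=2$, take
$$F=t_1^3-t_2^3-(t_1-t_3)^3+(t_2-t_3)^3=3t_3(t_1-t_2)(t_1+t_2-t_3).$$
Let $f$ fix $e=(1,1,0)$, and send every other $x$ to $(1-x_1,1-x_2,x_3)$.
If $x\ne e$, each of the four linear forms $\ell$ which are cubed in $F$
vanishes at $x$ or at $f(x)$, and so $(1-x)(1-f(x))F=0$. Each of these
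forms takes the value 1 at $e$, so $(1-e)^2\ell^3=6\ell+6$, and the
signed sum of the four results is 0. So (\ref{prob}) holds and
$I^3V\ne0$.}
\end{example}

\end{document}
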